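\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\To}{\rightrightarrows}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Every separable nonreflexive Banach space carries\\
a maximally monotone operator with countable graph}
\author{Claude}
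\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
On every separable nonreflexive real Banach space we construct a maximally
monotone operator whose graph is a sequence. Its domain and its range are
uniformly discrete and tend to infinity. No other nonzero Banach space admits a
maximally monotone operator with countable graph. We also determine, on these
spaces, exactly which compact sets occur as the intersection of a maximally
monotone graph with a ball. Thus, in the absence of reflexivity, no trace of
Minty's parametrization need survive.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47H05; Secondary 46B10, 47N10

\noindent{\bfseries Keywords:}
countable graph, local boundedness, maximally monotone operator,
Minty's theorem, nonreflexive space, operator of type (FP), sum problem.

\section{Introduction}

In what follows $X$ is a real Banach space, regarded as a subspace of $X^{**}$.
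Topological terms refer to the norm topology unless another one is named.
For $w=(\bar w,w^*)$ and $v=(\bar v,v^*)$ in $X^{**}\times X^*$ we write
\[
q(w)=\scal{\bar w}{w^*},\qquad
w\cdot v=\scal{\bar w}{v^*}+\scal{\bar v}{w^*},
\]
so that $q(w-v)=q(w)+q(v)-w\cdot v$. A point $z\in X\times X^*$ is
\emph{monotonically related} to a set $M\subseteq X\times X^*$ if $q(z-w)\ge0$
for all $w\in M$. The set $M$ is \emph{monotone} if each of its points is
monotonically related to it, and \emph{maximally monotone} if, in addition, no
other point is. The same words apply to an operator $A\colon X\To X^*$ through
its graph $\gra A$. The projections of $\gra A$ to $X$ and $X^*$ are $\dom A$
and $\ran A$.

\begin{definition}\label{d:types}
Let $A\colon X\To X^*$ be maximally monotone.
\begin{enumerate}
\item $A$ is \emph{of type (FP)} if, for each open convex $U\subseteq X^*$
meeting $\ran A$, all points of $X\times U$ that are monotonically related to
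$\gra A\cap(X\times U)$ belong to $\gra A$.
\item $A$ is \emph{of type (FPV)} if the same holds with $V\times X^*$ in place
of $X\times U$, for each open convex $V\subseteq X$ meeting $\dom A$.
\end{enumerate}
\end{definition}

When $X$ is reflexive, the theorems of Minty \cite{Minty} and Rockafellar
\cite{Rock70} make every maximally monotone graph a homeomorphic copy of $X^*$.
Much of the nonreflexive theory asks how much of this picture remains.
Bauschke, Borwein, Wang and Yao \cite{BBWY}, using a theorem of Marques Alves
and Svaiter \cite{MS}, proved that type (FP) coincides with Gossez's dense type
(D) and with Simons's type (NI). Operators outside this class exist
\cite{Gossez,BS,BBWY2}. For a long time it nevertheless seemed possible that
every maximally monotone operator is of type (FPV), has a domain with convex
closure, and obeys Rockafellar's sum theorem; see \cite{Simons} and
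\cite[Section~6]{BY}. In September 2026, Yang \cite{Yang} disproved the sum
conjecture and gave counterexamples on several classes of spaces, and Bo\c{t}
\cite{Bot} exhibited an explicit operator that is not of type (FPV).

Each of these examples removes a particular regularity property. Behind them
lies a more basic question:

\begin{quote}\emph{What does maximality alone force on the local structure of a
monotone graph? Must the graph at least be uncountable, or free of isolated
points?}\end{quote}

Theorem~\ref{t:main} answers this question on every separable nonreflexive
space. A maximally monotone graph can be a sequence with only finitely many
terms in each bounded set. Moreover, its intersection with a given ball can be
any compact monotone subset of that ball satisfying one elementary necessary
condition (Corollary~\ref{c:local}). Countable graphs occur on no other nonzero
space (Corollary~\ref{c:count}). To our knowledge, no maximally monotone graph
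on a nonzero space was previously known to have even one isolated point.

The necessary condition is phrased as follows. Call $S\subseteq X\times X^*$
\emph{neutral} if $q(w-w')=0$ for all $w,w'\in S$. Call a monotone set
\emph{saturated} if it contains the convex hull of each of its neutral subsets.
A monotone set with $q(w-w')>0$ for $w\ne w'$ is trivially saturated.

The proof does not use the counterexamples cited above. Two of its ingredients
are classical. The alternating choice of vectors and functionals in
Lemma~\ref{l:pair} is the device behind James's criterion for reflexivity
\cite{James}. Replacing a point $w$ by $(w,q(w))$, which makes monotonicity a
linear condition, is the idea behind the Fitzpatrick function \cite{Fitz}.
We start from the following standard result.

\begin{fact}[Helly]\label{f:helly}
\emph{(See \cite[Section~1.9]{Megg}.)}
Let $x^{**}\in X^{**}$, let $\rho>\|x^{**}\|$, and let $S^*\subseteq X^*$ be
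finite. Then some $u\in X$ with $\|u\|\le\rho$ agrees with $x^{**}$ on $S^*$.
\end{fact}

Section~\ref{s:aux} contains the preliminaries, including the two extension
steps on which the construction rests. The main theorem and its consequences
are proved in Section~\ref{s:main}.

\section{Preliminary results on monotone sets}\label{s:aux}

The first two facts are needed only for the corollaries.

\begin{fact}[Minty / Rockafellar]\label{f:minty}
\emph{(See \cite[Proposition~1]{Rock70} and \cite[Chapter~VII]{DGZ}.)}
If $X$ is reflexive and $A\colon X\To X^*$ is maximally monotone, then $\gra A$
is homeomorphic to $X^*$.
\end{fact}

Here one renorms $X$ so that $X$ and $X^*$ are locally uniformly rotund. With
$J$ the duality map, the homeomorphism is $(x,x^*)\mapsto x^*+Jx$.

\begin{fact}[Rockafellar]\label{f:bdd}
\emph{(See \cite[Theorem~1]{Rock69}.)}
A maximally monotone operator is locally bounded at each interior point of its
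domain.
\end{fact}

If $\lambda$ is a compactly supported Borel probability measure on
$X^{**}\times X^*$ with barycentre $b$, then bilinearity gives
\begin{equation}\label{e:var}
\iint q(w-w')\,d\lambda(w)\,d\lambda(w')=2\int q\,d\lambda-2q(b).
\end{equation}

\begin{lemma}\label{l:basic}
Let $A\colon X\To X^*$ be maximally monotone.
\begin{enumerate}
\item $\gra A$ is saturated.
\item If $f\in X^*$ vanishes on $\dom A$, then $Ax+\RR f=Ax$ for all
$x\in\dom A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\sum\lambda_iw_i$ be a convex combination of points of a neutral subset
of $\gra A$, and let $w\in\gra A$. Applying \eqref{e:var} to the points
$w_i-w$ gives $q(b-w)=\sum\lambda_iq(w_i-w)\ge0$. Hence $b\in\gra A$. For (ii),
note that adding a multiple of $(0,f)$ to a point of $\gra A$ leaves it
monotonically related to $\gra A$.
\end{proof}

For the rest of this section $X$ is nonreflexive. Fix $e\in X^{**}$ with
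\[
\dist(e,X)=1\quad\text{and}\quad\|e\|<2 .
\]
Put $Y=X\oplus\RR e$, and let $s\in Y^*$ be given by $s(x+te)=t$. For
$w\in Y\times X^*$ we abbreviate $s(\bar w)$ to $s(w)$ and write
$\bar w=w_0+s(w)e$ with $w_0\in X$.

\begin{lemma}\label{l:fresh}
Let $S\subseteq X^{**}$ and $S^*\subseteq X^*$ be finite, let $L\subseteq X$ and
$L^*\subseteq X^*$ be compact, and let $\varepsilon>0$.
\begin{enumerate}
\item There is $u\in X$ with $\|u\|\le2$ such that $e-u$ vanishes on $S^*$ and
has modulus at most $\varepsilon$ on $L^*$.
\item If $S\subseteq X$, there is $u^*\in X^*$ with $\|u^*\|\le2$ and
$\scal{e}{u^*}=1$ that vanishes on $S$ and has modulus at most $\varepsilon$ on
$L$.
\item Given $\delta\in\RR$ and $\Lambda>0$, there is $(y,y^*)\in X\times X^*$
with $\scal{y}{y^*}=\delta$ and $\|y\|,\|y^*\|\ge\Lambda$, such that $y$
vanishes on $S^*$, $y^*$ vanishes on $S$, and $y$, $y^*$ have modulus at most
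$\varepsilon$ on $L^*$, $L$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $L=L^*=\varnothing$ with upper bounds on the norms that do
not depend on $S$ and $S^*$. Indeed, we may then add sufficiently fine finite
nets of $L$ and $L^*$ to $S$ and $S^*$.

Part (i) is Fact~\ref{f:helly}. Let $E=\operatorname{span}S$. Since $E$ is
weak* closed, every $\xi\in X^{**}$ satisfies
\begin{equation}\label{e:dist}
\dist(\xi,E)=\sup\{\scal{\xi}{f}\mid f\in X^*,\ \|f\|\le1,\ f|_E=0\}.
\end{equation}
Taking $\xi=e$ gives (ii).

For (iii), the common kernel of $S^*$ in $X$ is infinite dimensional, so it
contains a sequence of unit vectors with mutual distances at least $9/10$.
Bounded subsets of $E$ are totally bounded, so some term $y_1$ has
$\dist(y_1,E)\ge1/3$. By \eqref{e:dist} there is $y_1^*$ vanishing on $E$ with
$\scal{y_1}{y_1^*}=1$ and $\|y_1^*\|\le4$. Let $y_2^*$ be a unit functional
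vanishing on $E$ and at $y_1$. With $t=\Lambda+4|\delta|+1$, take $y=ty_1$ and
$y^*=(\delta/t)y_1^*+ty_2^*$. Both norms lie between $\Lambda$ and $2t$.
\end{proof}

Now fix a nonempty compact monotone set $F\subseteq X\times X^*$. We shall
enlarge $F$ by finitely many points at a time, while keeping track of auxiliary
points that lie outside $X\times X^*$.

\begin{definition}\label{d:frame}
A \emph{frame} is a triple $(M,N,K)$ in which
$F\subseteq M\subseteq X\times X^*$, the set $M\smallsetminus F$ is finite, $N$
is a finite subset of $\{p\in Y\times X^*\mid s(p)>0\}$, and
$K\colon N\to(0,\infty)$, subject to
\begin{align}
q(w-w')&>0,\quad\forall w\in M\smallsetminus F\ \ \forall w'\in
M\smallsetminus\{w\},\label{e:F1}\\
q(w-p)+K(p)s(w)&>0,\quad\forall w\in M\cup N\ \ \forall p\in N.\label{e:F2}
\end{align}
The elements of $N$ are called \emph{centres}.
\end{definition}

The set $M$ is monotone, but $N$ need not be. The second term in \eqref{e:F2},
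which vanishes for $w\in M$, is the freedom that nonreflexivity provides. Our
first extension step produces from a centre two distant points of
$X\times X^*$ whose midpoint imitates that centre.

\begin{lemma}\label{l:pair}
Let $(M,N,K)$ be a frame, let $p\in N$, let $S\subseteq X$ and
$S^*\subseteq X^*$ be finite, and let $\delta,\Lambda>0$. Then there are
$r_+,r_-\in(X\times X^*)\smallsetminus M$ such that $(M\cup\{r_+,r_-\},N,K)$ is
a frame and the following hold.
\begin{enumerate}
\item $q(r_\pm)=q(p)+\delta$ and
$\tfrac12(r_++r_-)=\big(p_0+s(p)u,\ p^*-K(p)u^*\big)$, where
$\|u\|,\|u^*\|\le2$ and $u^*$ vanishes on $S$.
\item $\bar r_\pm$ agrees with $\bar p$ on $S^*$, $r_\pm^*$ agrees with $p^*$ on
$S$, and $\scal{e}{r_\pm^*}=\scal{e}{p^*}-K(p)$.
\item Both coordinates of each of $r_+$, $r_-$ and $r_+-r_-$ have norm at least
$\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=(M\smallsetminus F)\cup N$, a finite set containing $p$. We apply
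Lemma~\ref{l:fresh} three times, with $L$ and $L^*$ the projections of $F$ and
with $\varepsilon=\delta/(K(p)+s(p)+3)$.

First choose $u$ so that $e-u$ vanishes on $S^*\cup\{w^*\mid w\in G\}$. Then
choose $u^*$ vanishing on $S\cup\{u\}\cup\{w_0\mid w\in G\}$, and put
\[
r=\big(p_0+s(p)u,\ p^*-K(p)u^*\big).
\]
Finally choose $(y,y^*)$ with $\scal{y}{y^*}=\delta$ and
$\|y\|,\|y^*\|\ge\Lambda+\|\bar r\|+\|r^*\|$, so that $y$ vanishes on
$S^*\cup\{r^*\}\cup\{w^*\mid w\in G\}$ and $y^*$ vanishes on
$S\cup\{e,\bar r\}\cup\{\bar w\mid w\in G\}$. Set $r_\pm=r\pm(y,y^*)$. Since
$q(r)=q(p)$, assertions (i)--(iii) follow from these choices.

For any $w\in Y\times X^*$ we have
$w-r=\big(\bar w-\bar p+s(p)(e-u),\ w^*-p^*+K(p)u^*\big)$. Using
$\scal{\bar p}{u^*}=s(p)$, $\scal{e-u}{u^*}=1$ and $\scal{e-u}{p^*}=0$, we get
\begin{equation}\label{e:key}
q(w-r_\pm)=q(w-p)+K(p)\scal{\bar w}{u^*}+s(p)\scal{e-u}{w^*}
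\mp w\cdot(y,y^*)+\delta .
\end{equation}
For $w\in G$ the right-hand side equals $q(w-p)+K(p)s(w)+\delta$. For $w\in F$
it is at least $q(w-p)+\delta-(K(p)+s(p)+2)\varepsilon$. By \eqref{e:F2}, it
follows that $q(w-r_\pm)>0$ for all $w\in M\cup N$. Also
$q(r_+-r_-)=4\delta>0$. These are all the new instances of \eqref{e:F1} and
\eqref{e:F2}.
\end{proof}

The second extension step supplies new centres. Let
$\mathcal V=X^{**}\times Y^*\times\RR$, the dual of $X^*\times Y\times\RR$. For
$v=(\xi,\alpha,\gamma)\in\mathcal V$ and $p\in Y\times X^*$, set
\[
D(v,p)=\gamma+q(p)-\scal{\xi}{p^*}-\alpha(\bar p).
\]
This function is weak* continuous in $v$. Given a frame $(M,N,K)$, we regard
elements of $X^*$ as functionals on $Y$ and define
\[
\hat w=\begin{cases}
\big(\bar w,\ w^*,\ q(w)\big),&w\in M,\\
\big(\bar w,\ w^*-K(w)s,\ q(w)\big),&w\in N.
\end{cases}
\]
Then
\begin{equation}\label{e:D}
D(\hat w,p)=q(w-p)\ \ (w\in M),\qquad
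D(\hat w,p)=q(w-p)+K(w)s(p)\ \ (w\in N).
\end{equation}
The \emph{hull} of the frame is the set $C\subseteq\mathcal V$ of all points
\begin{equation}\label{e:hull}
\int\hat w\,d\lambda(w)+(0,-\kappa s,\mu),
\end{equation}
where $\lambda$ is a Borel probability measure on the compact set $M\cup N$ and
$\kappa,\mu\ge0$. The hull is the sum of a compact convex set and a closed
two-dimensional cone. It is therefore convex and weak* closed.

\begin{lemma}\label{l:centres}
Let $(M,N,K)$ be a frame with hull $C$, and let $Q\subseteq\mathcal V$ be weak*
compact and disjoint from $C$. Then there is a finite set $N'\supseteq N$ with
the following properties.
\begin{enumerate}
\item For each $v\in Q$ there is $p\in N'$ with $D(v,p)<0$.
\item $(M,N',K)$ is a frame whenever $K$ is extended to $N'$ by sufficiently
large values.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in Q$. By weak* separation there are $p\in Y\times X^*$ and
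$\tau\in\RR$ such that the functional
$\ell(\xi,\alpha,\gamma)=\tau\gamma-\scal{\xi}{p^*}-\alpha(\bar p)$ satisfies
$\ell(v)<\inf_C\ell$. Letting $\kappa$ and $\mu$ grow in \eqref{e:hull} shows
that $s(p)\ge0$ and $\tau\ge0$. The points $\hat w$ form a bounded set. We may
therefore add a small positive multiple of $e$ to $\bar p$, and increase $\tau$
slightly, while keeping $\ell(v)<\min_{w\in M\cup N}\ell(\hat w)$. After
division by $\tau$ we have $s(p)>0$ and $D(v,p)<\min_wD(\hat w,p)$. Choose
$\delta\in\RR$ with
\[
D(v,p)+\delta<0<\min_{w\in M\cup N}D(\hat w,p)+\delta .
\]
If $(y,y^*)\in X\times X^*$ and $\scal{y}{y^*}=\delta$, then every
$v'=(\xi,\alpha,\gamma)\in\mathcal V$ satisfies
\[
D\big(v',p+(y,y^*)\big)=D(v',p)+\delta+p\cdot(y,y^*)-\scal{\xi}{y^*}-\alpha(y).
\]
By Lemma~\ref{l:fresh}(iii), we can make the last three terms vanish for $v'=v$
and for $v'=\hat w$ with $w\notin F$, and make them uniformly as small as we
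wish for $v'=\hat w$ with $w\in F$. Thus $p_v=p+(y,y^*)$ satisfies
\begin{equation}\label{e:pv}
s(p_v)>0,\qquad D(v,p_v)<0,\qquad D(\hat w,p_v)>0,\quad\forall w\in M\cup N.
\end{equation}
Finitely many of the weak* open sets $\{D(\cdot,p_v)<0\}$ cover $Q$. Adjoin the
corresponding points $p_v$ to $N$ to form $N'$. This proves (i).

By \eqref{e:D} and \eqref{e:pv}, condition \eqref{e:F2} holds when $w\in M$ and
$p$ is new, and also when $w$ is a new centre and $p\in N$. In the remaining
new cases, $w\in N'$ and $p$ is new. There \eqref{e:F2} holds for all large
$K(p)$, because $s(w)>0$ and $N'$ is finite.
\end{proof}

\section{Main result}\label{s:main}

We can now state and prove the theorem. Taking for $F$ a single point gives the
assertion in the title.

\begin{theorem}\label{t:main}
Let $X$ be separable and nonreflexive, let $F\subseteq X\times X^*$ be a
nonempty compact saturated monotone set, and let $R>0$. Then there is a
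sequence $(a_n,a_n^*)_{n\ge1}$ of distinct points of $X\times X^*$ such that
the following hold.
\begin{enumerate}
\item $M=F\cup\{(a_n,a_n^*)\mid n\ge1\}$ is maximally monotone.
\item $\|a_n\|>R$ and $\|a_n^*\|>R$ for all $n$, and both norms tend to
$+\infty$.
\item $\|x-a_n\|\ge R$ and $\|x^*-a_n^*\|\ge R$ for all $n$ and all
$(x,x^*)\in M\smallsetminus\{(a_n,a_n^*)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(x_k)$ be dense in $X$, and let $(x_k^*)$ be a sequence in $X^*$ that
separates the points of $X$. For $m\ge1$ put
\[
B_m=\{(\xi,\alpha,\gamma)\in\mathcal V\mid\|\xi\|,\|\alpha\|,|\gamma|\le m\},
\]
a weak* compact set. For a centre $p$ put $|p|=1+\|p_0\|+s(p)+\|p^*\|$. Note
that $\|\bar p\|\le2|p|$.

\medskip\noindent\emph{Step 1: The construction.}\\
We define increasing frames $(M_n,N_n,K)$, with hulls $C_n$, and increasing
finite sets $S_n^*\subseteq X^*$. The value of $K$ at a centre is never changed
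once it has been assigned. Begin with $M_0=F$ and $N_0=S_0^*=\varnothing$.
Stage $n\ge1$ has three parts.

(a) By Lemma~\ref{l:fresh}(ii), choose $e_n^*\in X^*$ with $\|e_n^*\|\le2$ and
$\scal{e}{e_n^*}=1$ that vanishes at $x_1,\dots,x_n$ and at $p_0$ for all
$p\in N_{n-1}$, and that satisfies $|\scal{\bar w}{e_n^*}|\le1/n$ for all
$w\in M_{n-1}$. Let $S_n^*$ be a finite set containing $S_{n-1}^*$, $x_n^*$,
$e_n^*$, and a $1/n$-net of $\{w^*\mid w\in M_{n-1}\cup N_{n-1}\}$. Let $O_n$ be
the weak* open set of all $(\xi,\alpha,\gamma)\in\mathcal V$ such that
\[
|\scal{\xi}{f}|<\tfrac1n\ \ (f\in S_n^*),\qquad
|\alpha(x_k)|<\tfrac1n\ \ (k\le n),\qquad|\gamma|<\tfrac1n .
\]

(b) The set
\[
Q_n=\bigcup_{m\le n}\Big(B_m\smallsetminus\big((C_{n-1}\cap B_m)+O_n\big)\Big)
\]
is weak* compact and disjoint from $C_{n-1}$. Apply Lemma~\ref{l:centres} to
$Q_n$ to obtain $N_n$, and choose the new values of $K$ so that also
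\begin{equation}\label{e:K}
K(p)\ge4n|p|,\quad\forall p\in N_n\smallsetminus N_{n-1}.
\end{equation}

(c) For each $p\in N_n$ in turn, whether old or new, add two points to the
current frame by Lemma~\ref{l:pair}. Use $S=\{x_1,\dots,x_n\}$, $S^*=S_n^*$ and
$\delta=1/n$. Take $\Lambda$ to be $R+1$ plus the largest norm of a coordinate
of a point of the current set $M$. Call $p$ the \emph{parent} of the two
points. The result is $M_n$.

Put $M=\bigcup_nM_n$ and $N=\bigcup_nN_n$. Then $M$ is monotone, and
\eqref{e:F1} and \eqref{e:F2} hold for these unions. The set $N$ is nonempty:
otherwise $Q_n$ would contain $(0,0,-n)$ for large $n$, and (b) would produce a
centre. Hence $M\smallsetminus F$ is countably infinite, and the choice of
$\Lambda$ gives (ii) and (iii).

It remains to prove maximality. Let $z=(x,x^*)\in X\times X^*$ be monotonically
related to $M$. We shall show that $z\in M$.

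\medskip\noindent\emph{Step 2: Approximation of $z$ by barycentres.}\\
Let $\zeta\in Y^*$ be the extension of $x^*$ with $\zeta(e)=-2\|x^*\|$, and put
$\tilde z=(x,\zeta,q(z))\in\mathcal V$. Fix $p\in N$. At every sufficiently
late stage $n$, this centre is the parent of a pair $r_\pm$. Write $u_n,u_n^*$
for the corresponding elements in Lemma~\ref{l:pair}(i). Since $s(p)>0$ and
$\|u_n\|\le2$,
\begin{align*}
0&\le\tfrac12\big(q(z-r_+)+q(z-r_-)\big)\\
&=q(z)+q(p)+\tfrac1n-\scal{x}{p^*}+K(p)\scal{x}{u_n^*}
-\scal{p_0}{x^*}-s(p)\scal{u_n}{x^*}\\
&\le D(\tilde z,p)+\tfrac1n+K(p)\scal{x}{u_n^*}.
\end{align*}
The functionals $u_n^*$ are bounded and vanish at $x_1,\dots,x_n$, so
$\scal{x}{u_n^*}\to0$. Consequently $D(\tilde z,p)\ge0$ for all $p\in N$. By
(b), $\tilde z$ belongs to no $Q_n$.

Fix $m$ with $\tilde z\in B_m$. For every $n\ge m$ there is then a point
\[
v_n=(\xi_n,\alpha_n,\gamma_n)=\int\hat w\,d\lambda_n+(0,-\kappa_ns,\mu_n)\in B_m
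\quad\text{with}\quad\tilde z-v_n\in O_n .
\]
Here $\lambda_n$ is a probability measure on $M_{n-1}\cup N_{n-1}$ and
$\kappa_n,\mu_n\ge0$. Let $b_n=\int w\,d\lambda_n\in Y\times X^*$. Then
$\bar b_n=\xi_n$ and $b_n^*=\alpha_n|_X$, so both have norm at most $m$. The
definition of $O_n$ gives
\begin{equation}\label{e:conv}
\scal{\bar b_n}{f}\to\scal{x}{f}\ \ \Big(f\in\bigcup_kS_k^*\Big),\qquad
b_n^*\to x^*\ \text{weak*},\qquad\gamma_n\to q(z).
\end{equation}
Because of the net included in $S_n^*$, we have
$|\scal{x-\bar b_n}{w^*}|\le(2m+1)/n$ for all $w\in M_{n-1}\cup N_{n-1}$.
Integration yields $\scal{x-\bar b_n}{b_n^*}\to0$, and therefore
$q(b_n)\to q(z)$. As $\int q\,d\lambda_n\le\gamma_n$, identity \eqref{e:var}
shows that
\begin{equation}\label{e:var0}
\limsup_n\iint q(w-w')\,d\lambda_n\,d\lambda_n\le0 .
\end{equation}

\medskip\noindent\emph{Step 3: Late centres and their offspring carry little mass.}\\
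Let $T_k=(M\cup N)\smallsetminus M_{k-1}$ for $k\ge1$. For $w\in T_1$, let
$\pi w$ be the parent of $w$ if $w\in M$, and let $\pi w=w$ if $w\in N$. By
Lemma~\ref{l:pair}(ii) and the definition of $\hat w$, the second coordinate of
$\hat w$ takes the value $\scal{e}{(\pi w)^*}-K(\pi w)$ at $e$. By \eqref{e:K},
this value is at most $-K(\pi w)/2$. On the other hand, $\alpha_n(e)\ge-2m$ and
$\kappa_n\ge0$. Hence
\begin{equation}\label{e:H}
\int_{T_1}K(\pi w)\,d\lambda_n\le H:=4m+4\max_{w\in F}\|w^*\|,
\quad\forall n\ge m .
\end{equation}
Using \eqref{e:K} once more, we obtain
\begin{equation}\label{e:tail}
\int_{\{w\in T_1\mid\pi w\notin N_{k-1}\}}|\pi w|\,d\lambda_n\le\frac{H}{4k},
\quad\forall k\ge1\ \ \forall n\ge m .
\end{equation}

\medskip\noindent\emph{Step 4: No mass escapes.}\\
A point of $T_k$ either is a centre or was added at a stage $n\ge k$. By
Lemma~\ref{l:pair}(ii), every $w\in T_k$ therefore satisfies
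\begin{equation}\label{e:shadow}
\scal{\bar w}{f}=\scal{\overline{\pi w}}{f}\ \ (f\in S_k^*),\qquad
\scal{x_i}{w^*}=\scal{x_i}{(\pi w)^*}\ \ (i\le k).
\end{equation}
In particular, $\scal{\bar w}{e_k^*}=s(\pi w)+\scal{(\pi w)_0}{e_k^*}$ for
$w\in T_k$. The last term vanishes if $\pi w\in N_{k-1}$, and its modulus is
always at most $2|\pi w|$. Also $|\scal{\bar w}{e_k^*}|\le1/k$ on $M_{k-1}$.
Integrating and using \eqref{e:tail}, we find
\[
\int_{T_k}s(\pi w)\,d\lambda_n\le\scal{\bar b_n}{e_k^*}+\frac1k+\frac{H}{2k}.
\]
By \eqref{e:conv},
\begin{equation}\label{e:eps}
\limsup_n\int_{T_k}s(\pi w)\,d\lambda_n\le
\varepsilon_k:=|\scal{x}{e_k^*}|+\frac{1+H}{k}.
\end{equation}
Moreover $\varepsilon_k\to0$, since $e_k^*$ is bounded and vanishes at
$x_1,\dots,x_k$. As $N\subseteq T_k$ for every $k$, it follows that
\begin{equation}\label{e:sN}
\int_Ns\,d\lambda_n\to0 .
\end{equation}
Next, put $\Delta_k=\limsup_n\int_{T_k}|\pi w|\,d\lambda_n$. For each $j$ there
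is a constant $c_j$ such that $|p|\le c_js(p)$ on the finite set $N_{j-1}$.
Then \eqref{e:tail} and \eqref{e:eps} give
$\Delta_k\le c_j\varepsilon_k+H/(4j)$. Letting first $k$ and then $j$ tend to
infinity, and recalling that $|\pi w|\ge1$, we conclude that
\begin{equation}\label{e:tight}
\limsup_n\lambda_n(T_k)\le\Delta_k\quad\text{and}\quad\Delta_k\to0 .
\end{equation}

\medskip\noindent\emph{Step 5: Passage to the limit.}\\
By \eqref{e:F2}, the integrand in \eqref{e:var0} is positive on $M\times N$ and
on $N\times M$. By \eqref{e:F2} and \eqref{e:H}, its integral over $N\times N$
is at least
\[
-\int_NK\,d\lambda_n\int_Ns\,d\lambda_n\ge-H\int_Ns\,d\lambda_n,
\]
and the right-hand side tends to $0$ by \eqref{e:sN}. Since $M$ is monotone,
\eqref{e:var0} now gives
\begin{equation}\label{e:varM}
\iint_{M\times M}q(w-w')\,d\lambda_n\,d\lambda_n\to0 .
\end{equation}
Pass to a subsequence along which $\lambda_n|_F$ converges weak* as a measure
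on the compact metric space $F$, and $\lambda_n(\{r\})$ converges for each
$r\in M\smallsetminus F$. The limits define a measure $\lambda$ on $M$ such
that $\lambda_n|_{M_k}\to\lambda|_{M_k}$ weak* for every $k$. By
\eqref{e:tight}, $\lambda$ is a probability measure. By \eqref{e:varM},
$q(w-w')=0$ for $\lambda\otimes\lambda$-almost all $(w,w')$. There are two
cases.

\emph{Case 1}: $\lambda(\{r\})>0$ for some $r\in M\smallsetminus F$.\\
By \eqref{e:F1}, $\lambda$ is the Dirac measure at $r$.

\emph{Case 2}: $\lambda(F)=1$.\\
By continuity of $q$, the support of $\lambda$ is a neutral subset of $F$. Since
$F$ is closed and saturated, it contains the barycentre of $\lambda$.

In either case $\lambda$ is carried by some $M_j$, and its barycentre $b$
belongs to $M$. Fix $i$ and let $k>\max\{i,j\}$. Split the integral that
defines $b_n$ into its parts over $M_{k-1}$ and over $T_k$. The first part,
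tested against $x_i^*$ or $x_i$, converges to $\scal{\bar b}{x_i^*}$ or
$\scal{x_i}{b^*}$ respectively. The second part is estimated by
\eqref{e:shadow}. Together with \eqref{e:conv}, this gives
\[
|\scal{x-\bar b}{x_i^*}|\le2\|x_i^*\|\Delta_k,\qquad
|\scal{x_i}{x^*-b^*}|\le\|x_i\|\Delta_k .
\]
Let $k\to\infty$. As $i$ was arbitrary, $z=b\in M$, and (i) is proved.
\end{proof}

The theorem identifies all the spaces on which countable graphs occur.

\begin{corollary}\label{c:count}
For a nonzero Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is separable and nonreflexive.
\item Some maximally monotone $A\colon X\To X^*$ is a bijection between two
uniformly discrete sequences that tend to infinity in norm.
\item Some maximally monotone $A\colon X\To X^*$ has countable graph.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} with $F=\{(0,0)\}$ shows that (i) implies (ii), and (ii)
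clearly implies (iii). Assume (iii). By Fact~\ref{f:minty}, $X$ is not
reflexive. By Lemma~\ref{l:basic}(ii), no nonzero functional vanishes on the
countable set $\dom A$. Hence $X$ is separable.
\end{proof}

It also describes the compact local pieces completely.

\begin{corollary}\label{c:local}
Let $X$ be separable and nonreflexive, let $B\subseteq X\times X^*$ be bounded
and convex, and let $F\subseteq B$ be nonempty and compact. Then
$F=\gra A\cap B$ for some maximally monotone $A\colon X\To X^*$ if and only if
$F$ is monotone and saturated.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{l:basic}(i) and the convexity of $B$. For
sufficiency, apply Theorem~\ref{t:main} with $R$ large.
\end{proof}

For statements about domains, separability can be dropped.

\begin{corollary}\label{c:dom}
Let $X$ be nonreflexive, let $E\subseteq X$ be nonempty and compact, and let
$R>0$. Then there is a maximally monotone $A\colon X\To X^*$ with the following
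properties.
\begin{enumerate}
\item $\dom A=E\cup\{a_n\mid n\ge1\}$, where $\|a_n\|\to\infty$ and each $a_n$
is at distance at least $R$ from the rest of $\dom A$.
\item If $E$ is finite, then $A+B$ fails to be maximally monotone for
\emph{every} maximally monotone $B\colon X\To X^*$ with bounded domain and
$\dom A\cap\inte\dom B\ne\varnothing$.
\end{enumerate}
In particular, a Banach space is reflexive if and only if all of its maximally
monotone operators have connected graphs.
\end{corollary}

\begin{proof}
By the Eberlein--\v{S}mulian theorem, $E$ lies in a separable nonreflexive
closed subspace $X_0$. Choose unit functionals $f_k\in X_0^*$ that separate the
points of $X_0$, and set $Px=\sum_k2^{-k}\scal{x}{f_k}f_k$. The set
$F=\{(x,Px)\mid x\in E\}$ is compact and monotone, and its nonempty neutral
subsets are singletons. Theorem~\ref{t:main} extends $F$ to the graph of a
maximally monotone $A_0\colon X_0\To X_0^*$, which is single-valued on its
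domain. Define
\[
\gra A=\{(x,x^*)\in X_0\times X^*\mid(x,x^*|_{X_0})\in\gra A_0\}.
\]
This set is monotone and invariant under $\{0\}\times X_0^\perp$. So a point
$(x,x^*)$ monotonically related to it must have $x\in X_0$. By the Hahn--Banach
theorem, $(x,x^*|_{X_0})$ is then monotonically related to $\gra A_0$. Hence
$A$ is maximally monotone, and (i) holds.

In (ii), $\dom(A+B)$ is finite, so some $f\in X^*$ vanishes on it but not on
$X_0$. Let $x\in\dom A\cap\inte\dom B$. By Fact~\ref{f:bdd}, the restrictions
to $X_0$ of the elements of $Ax+Bx$ form a bounded set. Thus $Ax+Bx$ is not
invariant under $\RR f$, and Lemma~\ref{l:basic}(ii) shows that $A+B$ is not
maximally monotone.

The last assertion follows from (i) and Fact~\ref{f:minty}.
\end{proof}

\begin{remark}
Let $X$ be separable and nonreflexive, and let $A$ be the operator given by
Theorem~\ref{t:main} for $F=\{(0,0)\}$. If $U$ or $V$ in
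Definition~\ref{d:types} is the open ball of radius $R$ about the origin, then
the localized graph is a single point. So $A$ is neither of type (FP) nor of
type (FPV). By \cite{BBWY}, it is not of type (D) or (NI) either.

Both $A$ and $A^{-1}$ map bounded sets to finite sets, and yet $\dom A$ has
empty interior. A theorem of Vesel\'y (see \cite[Section~1]{Phelps}) states
that if a maximally monotone operator has a domain with convex closure and is
locally bounded at a point of that closure, then the point is interior to the
domain. The operator $A$ shows that the convexity hypothesis cannot be removed
on any separable nonreflexive space.

Finally, on a nonseparable space, Corollary~\ref{c:dom} gives a discrete domain
but not a discrete graph. We do not know whether every nonseparable
nonreflexive space carries a maximally monotone operator whose graph is
discrete. By Corollary~\ref{c:count}, such a graph would have to be
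uncountable.
\end{remark}

\end{document}
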